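\documentclass[12pt]{article}

\usepackage{amsthm, amssymb, amstext}
\usepackage[fleqn]{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{subclaim}{Subclaim}

\title{Kempe Equivalent List Edge-Colorings Beyond Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an edge-coloring, a \emph{Kempe change} swaps two colors along one component of the subgraph that they form. When every edge has a list of allowed colors, only changes that respect the lists may be used. A graph is \emph{$k$-edge-swappable} if lists of size at least $k$ always allow any coloring to be turned into any other. Cranston (\emph{Discrete Mathematics}, 2023) showed that lists of size $\Delta+1$ suffice for planar graphs with $\Delta\ge 9$, while the best general bound was $2\Delta-2$. We prove that every graph of large girth is $(\Delta+1)$-edge-swappable, which is best possible, and that every simple graph is $(3/2+o(1))\Delta$-edge-swappable. We also show that Galvin's theorem has no Kempe analogue: some bipartite multigraphs are not $(42\Delta/41-1)$-edge-swappable.
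\end{abstract}

\section{Introduction}

A \emph{reconfiguration} problem concerns the set of all solutions of some other problem. One fixes an operation that turns a solution into a nearby solution, and asks whether repeated use of it leads from any solution to any other.

In this paper the solutions are proper edge-colorings, which we simply call \emph{colorings}. Graphs are finite and simple unless they are called multigraphs. A \emph{Kempe chain} is a component of the subgraph formed by the edges of two given colors, and a \emph{Kempe change} swaps the two colors on one Kempe chain. Mohar~\cite{mohar} proved that any two $(\chi'+2)$-colorings of a graph are joined by Kempe changes, and asked whether $\chi'+1$ colors are enough. This was confirmed for triangle-free graphs by Bonamy et al.~\cite{bonamy} and for all graphs by Narboni~\cite{narboni}.

Much less is known when each edge $f$ must take its color from a list $L(f)$. Call such a coloring an \emph{$L$-coloring}. A Kempe change is \emph{$L$-valid} if its result is again an $L$-coloring, and two $L$-colorings are \emph{$L$-equivalent} if a sequence of $L$-valid changes joins them. We say that $G$ is \emph{$k$-edge-swappable} if all $L$-colorings of $G$ are $L$-equivalent whenever every list has size at least $k$. Cranston~\cite{cranston} began the study of edge-swappability, and proved the following among other results on planar graphs.

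\begin{theorem}[\cite{cranston}]\label{thm:planar}
If $G$ is a planar graph of maximum degree $\Delta\ge 9$ and every list has size $\Delta+1$, then all $L$-colorings of $G$ are $L$-equivalent.
\end{theorem}

For general graphs with $\Delta\ge3$, the best bound that we know of is $2\Delta-2$, however large the girth. It follows from the Brooks-type theorem of Cranston and Mahmoud~\cite{cm}, applied to the line graph. Far shorter lists guarantee that a coloring \emph{exists}:
\begin{itemize}
\item size $\Delta$ for bipartite multigraphs (Galvin~\cite{galvin});
\item size $\Delta+1$ for graphs of large girth (Kostochka~\cite{kostochka});
\item size $(1+o(1))\Delta$ for all graphs (Kahn~\cite{kahn}).
\end{itemize}
The list version of Mohar's question asks whether these theorems have Kempe analogues, at the price of at most one more color. We settle this for the theorems of Kostochka and Galvin, with opposite answers, and make progress for that of Kahn.

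\begin{theorem}\label{thm:girth}
Let $\Delta\ge 2$. Every graph of maximum degree at most $\Delta$ and girth at least $2^{21}\Delta^4\lceil\log_2\Delta\rceil^2$ is $(\Delta+1)$-edge-swappable.
\end{theorem}

\begin{theorem}\label{thm:asym}
For every even integer $\ell\ge2$ and every $\varepsilon>0$ there is $\Delta_0$ such that the following holds for $\Delta\ge\Delta_0$. Every graph of maximum degree at most $\Delta$ and girth at least $2\ell-1$ is $(1+1/\ell+\varepsilon)\Delta$-edge-swappable.
\end{theorem}

\begin{theorem}\label{thm:multi}
For every integer $s\ge1$ there is a $41s$-regular bipartite multigraph that is not $(42s-1)$-edge-swappable.
\end{theorem}

With $\ell=2$, Theorem~\ref{thm:asym} applies to all graphs and gives the bound $(3/2+o(1))\Delta$. Theorem~\ref{thm:multi} shows that for multigraphs not even $\chi'+o(\chi')$ colors per list are enough.

The list size in Theorem~\ref{thm:girth} is optimal for every $\Delta$-regular graph $G$ to which it applies. To see this, orient the line graph of $G$ so that all out-degrees equal $\Delta-1$. Use the edges of $G$ as colors, and let $L(f)$ consist of $f$ and its out-neighbors. The coloring $f\mapsto f$ admits no $L$-valid change, and shifting it along a directed cycle gives a second $L$-coloring.

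We do not determine the threshold for simple graphs with short cycles, and we propose the following.

\begin{conjecture}
Every simple graph $G$ is $(\chi'(G)+1)$-edge-swappable.
\end{conjecture}

Our starting point is an idea of Chakraborty, Feghali and Mahmoud~\cite{cfm}, which also has roots in~\cite{cm}. They gain one spare color at either of two non-adjacent vertices, and join the two resulting families of colorings through a coloring that gains it at both. We do the same at the two ends of an edge. Here the spare color may have to be fetched from far away. To fetch it we concatenate truncated alternating paths and show that the set they reach grows geometrically, as in the multi-step Vizing chains of~\cite{gp,bernshteyn,christiansen}. This part is also close in spirit to Kostochka's theorem. Lifting Kempe changes by induction goes back to Las Vergnas and Meyniel~\cite{lvm}.

Section~\ref{sec:lem} contains three lemmas and Section~\ref{sec:idea} explains how they fit together. Theorems~\ref{thm:girth} and~\ref{thm:asym} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:multi} in Section~\ref{sec:multi}.

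\section{Key lemmas}\label{sec:lem}

Fix an integer $\ell\ge1$. A Kempe change is \emph{short} if it recolors at most $2\ell+1$ edges. We write $\chi\approx\chi'$ if the $L$-colorings $\chi$ and $\chi'$ are joined by short $L$-valid changes. We use the following fact several times.
\begin{itemize}
\item[$(*)$] If two $L$-colorings differ exactly on a connected set of edges, on which two colors are swapped, then they differ by one $L$-valid Kempe change.
\end{itemize}
Indeed, a further edge of either color that met this set would make one of the two colorings improper.

Let $\psi$ be an $L$-coloring of a graph $H$. A color is \emph{present} at a vertex $x$ if some edge at $x$ has it, and \emph{missing} at $x$ otherwise. A \emph{slot} is a pair $z=(x,a)$ with $a$ present at $x$. We write $f(z)$ for the edge at $x$ colored $a$, and $m(z)$ for its other end.

A \emph{link} is a path $x_0\dots x_t$ with $1\le t\le \ell$, together with two colors $a$ and $c$, such that
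\begin{itemize}
\item the edges are colored $a,c,a,\dots$ in this order,
\item $c$ is missing at $x_0$, and
\item the list of each edge of the path contains both $a$ and $c$.
\end{itemize}
Its \emph{tail} is $(x_0,a)$. Its \emph{head} is $(x_t,b)$, where $b\in\{a,c\}$ is not the color of the last edge. To \emph{switch} the link is to swap $a$ and $c$ on it.

A \emph{cascade from $z$} is a path $R$ formed by concatenating links $P_1,\dots,P_r$, where $P_1$ has tail $z$ and the tail of $P_{i+1}$ is the head of $P_i$. The head of $R$ is the head of $P_r$, and $R$ is \emph{complete} if its head is not a slot. These notions depend only on the colors of the edges that meet $R$.

\begin{lemma}\label{lem:run}
Let $P_1,\dots,P_r$ form a complete cascade from $(x,a)$. Switching $P_r,\dots,P_1$ in this order is a sequence of short $L$-valid changes, after which $a$ is missing at $x$.
\end{lemma}

\begin{proof}
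The link $P_r$ is a Kempe chain. Let $i<r$ and suppose that $P_r,\dots,P_{i+1}$ have been switched. As a cascade is a path, the only recolored edge that meets $P_i$ is the first edge of $P_{i+1}$. It has lost the color in the head of $P_i$, so $P_i$ is now a Kempe chain. Each switch is $L$-valid by the definition of a link, and the last one removes $a$ from $x$.
\end{proof}

Now let $e=uv$ be an edge of $G$ and let $\psi$ be an $L$-coloring of $G-e$. A \emph{repair at $v$} is a pair $(\alpha,R)$, where $\alpha\in L(e)$ is missing at $u$ and
\begin{itemize}
\item if $\alpha$ is present at $v$, then $R$ is a complete cascade from $(v,\alpha)$ that avoids $u$;
\item if $\alpha$ is missing at $v$, then $R$ is the one-vertex path $v$, and the repair is \emph{trivial}.
\end{itemize}
Its \emph{outcome} is the $L$-coloring of $G$ obtained by switching all links of $R$ and giving $e$ the color $\alpha$. Repairs at $u$ are defined symmetrically. The next lemma is our counterpart of the lemma on two special vertices in~\cite{cfm}.

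\begin{lemma}\label{lem:glue}
Let $(\alpha,R)$ be a repair of $\psi$ at $v$ and $(\beta,R')$ a repair of $\psi$ at $u$, with outcomes $\chi$ and $\chi'$. If $R$ and $R'$ are vertex-disjoint, then $\chi\approx\chi'$.
\end{lemma}

\begin{proof}
If $\alpha=\beta$, then both repairs are trivial and $\chi=\chi'$. So let $\alpha\ne\beta$. Let $P$ be the first link of $R$, with colors $\alpha$ and $c$, and let $P'$ be the first link of $R'$, with colors $\beta$ and $c'$. If a repair is trivial, ignore every mention of its links below.

Starting from $\chi$, switch the links of $R'$ as in Lemma~\ref{lem:run}, but omit $P'$ if $c'=\alpha$. These are Kempe changes in $G$, for two reasons. First, no edge of $R$ meets $R'$. Second, $e$ meets no link of $R'$ other than $P'$, and when $P'$ is switched the color $\alpha$ of $e$ is not one of its colors. In the same way, starting from $\chi'$, switch the links of $R$, but omit $P$ if $c=\beta$.

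The two colorings obtained differ exactly on $e$, on $P$ if $c=\beta$, and on $P'$ if $c'=\alpha$. These edges form a path with at most $2\ell+1$ edges, on which $\alpha$ and $\beta$ are swapped. The lemma follows from $(*)$.
\end{proof}

The last lemma will supply links. Let $\psi$ be an $L$-coloring of $H$ and let $W$ be a set of slots. For each $z=(x,a)\in W$ and each $c\in L(f(z))$ that is missing at $x$, we define one \emph{trace from $z$}, with colors $a$ and $c$. It leaves $x$ along $f(z)$. Suppose that it reaches a vertex $y$ by an edge of color $b$, and let $b'$ be its other color. We say that it \emph{arrives} at $(y,b')$. The trace stops there, and is called
\begin{itemize}
\item \emph{free} if $b'$ is missing at $y$,
\item \emph{open} if $(y,b')$ is a slot outside $W$,
\item \emph{blocked} if $(y,b')\in W$ and $b\notin L(f(y,b'))$.
\end{itemize}
In the remaining case it continues along $f(y,b')$. Since $c$ is missing at $x$, the trace follows a Kempe chain that is a path with end $x$, so it does stop. A trace with at most $\ell$ edges is a link with tail $z$.

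\begin{lemma}\label{lem:count}
Suppose that $H$ has maximum degree at most $\Delta$ and that $\Delta+\sigma\le|L(f)|\le2\Delta$ for every edge $f$. Then
\begin{itemize}
\item[(i)] at least $\sigma|W|$ traces are not blocked;
\item[(ii)] at most $\Delta$ traces arrive at any given slot;
\item[(iii)] at most $\Delta|W|/\ell$ traces have more than $\ell$ edges;
\item[(iv)] at most $4\Delta^2$ traces contain any given vertex.
\end{itemize}
\end{lemma}

\begin{proof}
A trace that arrives at $(y,b')$ by an edge of color $b$ is determined by $y$, $b$ and $b'$: its start is found by following the Kempe chain backwards to its end. This proves (ii). A trace with more than $\ell$ edges arrives at $\ell$ or more slots of $W$, so (iii) follows.

For (iv), at most $2\Delta^2$ traces start at $y$. A trace that reaches $y$ is determined by the edge it uses and a second color from the list of that edge, which gives at most $2\Delta^2$ more.

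For (i), let $z=(x,a)\in W$, and let $n_z$ be the number of colors that are present at $x$ but not in $L(f(z))$. The number of traces from $z$ is
\[
|L(f(z))|-(\deg(x)-n_z)\ge\sigma+n_z .
\]
A trace that is blocked at $z$ reaches $x$ by an edge with one of these $n_z$ colors, and this color determines the trace. So at most $n_z$ traces are blocked at $z$. Summing over $z\in W$ gives (i).
\end{proof}

\section{Outline of the proof}\label{sec:idea}

Theorems~\ref{thm:girth} and~\ref{thm:asym} are proved together, by induction on the number of edges. Delete an edge $e=uv$. Any two colorings of $G-e$ are joined by short changes, but along the way we may meet colorings that leave no color for $e$. We replace each coloring of $G-e$ by the outcome of a repair. This yields a sequence of equivalent colorings of $G$, provided that three things hold:
\begin{itemize}
\item[(1)] repairs exist, even when a sparse set of vertices must be avoided (Claim~\ref{claim:cascade});
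\item[(2)] the choice of repair does not matter (Claim~\ref{claim:unique});
\item[(3)] colorings that differ by one short change have a common repair (Claim~\ref{claim:step}).
\end{itemize}

For (1), we grow the set of slots that are heads of cascades. By Lemma~\ref{lem:count} it grows geometrically until a complete cascade appears. The early part of the search is then so small that a new link can avoid all of it. The girth is used only to avoid what is recent or close to $e$.

For (2), two repairs at $u$ may overlap in any way. We therefore find a repair at $v$ that is disjoint from both, and apply Lemma~\ref{lem:glue} twice. To make this possible, we only use repairs that move steadily away from $e$.

\section{The proof of Theorems~\ref{thm:girth} and~\ref{thm:asym}}\label{sec:main}

We refer to the hypotheses of Theorem~\ref{thm:girth} as setting (I), and to those of Theorem~\ref{thm:asym} as setting (II). In (I), put $\ell=q=4\Delta$. In (II), keep the given $\ell$, assume without loss of generality that $\varepsilon\le1/2$, and put $q=\lceil4/\varepsilon\rceil$. In both settings let
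\[
\sigma=\frac{\Delta}{\ell}+\frac{3\Delta}{q},\qquad
\lambda=\lceil\log_2\Delta\rceil,\qquad J=64q\lambda,\qquad K=J\ell .
\]
Note that $\sigma\le\Delta$. In (I), we have $\sigma=1$ and the girth is at least $2K^2$. In (II), we have $K=O(\log\Delta)$. So we can choose $\Delta_0$ such that $\ell,q\le4\Delta$, all lists have size at least $\Delta+\sigma+2$, and
\begin{equation}\label{eq:large}
\ell\,(4K^2+K+1)\le\Delta/q .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:girth} and~\ref{thm:asym}]
We show by induction on $|E(G)|$ that $\chi\approx\chi'$ for all $L$-colorings $\chi$ and $\chi'$ of $G$. This is trivial if $G$ has no edges. Otherwise, fix an edge $e=uv$ and let $H=G-e$.

Let $d(y)$ be the distance in $G$ from a vertex $y$ to $\{u,v\}$. We use the following terms.
\begin{itemize}
\item A path $y_0y_1\dots$ in $H$ with $y_0\in\{u,v\}$ is \emph{direct} if $d(y_t)\ge t/K$ for all $t$. A repair is direct if its path is.
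\item A set $Y$ of vertices is \emph{sparse} if, for every integer $h\ge1$, at most $4Kh$ vertices $y\in Y$ have $d(y)\le h$.
\item A set $Y$ is \emph{far from $v$} if no path of $H$ with at most $K$ edges joins $v$ to $Y$.
\end{itemize}
All that follows also holds with $u$ and $v$ exchanged.

\begin{claim}\label{claim:cascade}
Let $H'$ be a spanning subgraph of $H$, colored from any lists of size at least $\Delta+\sigma$, and let $z_0=(v,\alpha)$ be a slot. Let $Y$ be a sparse set with $u\in Y$ and $v\notin Y$. In (I), assume that $Y$ is far from $v$. In (II), assume that $m(z_0)\notin Y$. Then $H'$ contains a complete direct cascade from $z_0$ that avoids $Y$.
\end{claim}

\begin{proof}
By discarding colors that are not in use on the edge concerned, we may assume that all lists have size at most $2\Delta$. Put $Y_0=\emptyset$ in (I), and $Y_0=\{y\in Y:d(y)\le K\}$ in (II).

Suppose that the required cascade does not exist. We construct sets of slots $\{z_0\}=W_0\subseteq W_1\subseteq\cdots$ with
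\begin{equation}\label{eq:grow}
|W_{j+1}|\ge(1+1/q)|W_j|\ge2^{1/q}|W_j|
\end{equation}
for all $j$, which is absurd in a finite graph.

Each $z\in W_j$ will come with a direct path $R_z$ that avoids $Y$. For $z=z_0$ this is the one-vertex path $v$. For $z\in W_{i+1}\setminus W_i$ it is a cascade from $z_0$ with head $z$, obtained by adding one link to $R_{z'}$ for some $z'\in W_i$. Thus $R_z$ has at most $j$ links if $z\in W_j$. Let $Z_z$ consist of $Y_0$ and the last $K+1$ vertices of $R_z$ (all its vertices, if it has fewer). We also maintain that
\begin{equation}\label{eq:mate}
m(z)\notin Z_z .
\end{equation}
This is true for $z_0$.

Suppose that $W_0,\dots,W_j$ have been constructed. If $j<J$, let $X=\emptyset$. If $j\ge J$, let $X=X_1\cup X_2\cup X_3$, where
\begin{itemize}
\item $X_1$ is the set of vertices on the paths $R_z$ with $z\in W_{j-J}$,
\item $X_2=\{y: d(y)\le (j+1)/J\}$,
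\item $X_3=\{y\in Y: d(y)\le(j+1)\ell\}$.
\end{itemize}

\begin{subclaim}\label{sub:X}
$|X|\le|W_j|/(16\Delta^2)$.
\end{subclaim}

\begin{proof}
We may assume that $j\ge J$. We show that each $X_i$ has size at most $|W_j|/(48\Delta^2)$. Recall that $\ell,q\le4\Delta$ and $2\le\Delta\le2^\lambda$, and note that $\lambda\le\Delta$. Each slot contributes at most $\ell$ new vertices to $X_1$, so by \eqref{eq:grow},
\[
|X_1|\le\ell\,|W_{j-J}|\le4\Delta\cdot2^{-64\lambda}|W_j|\le 4\Delta^{-63}|W_j| ,
\]
which is small enough.

Next put $w=2^{j/(2q)}$. Then $|W_j|\ge w^2$, $j\le2qw$ and $w\ge\Delta^{32}\ge2^{25}\Delta^7$. For any $h\ge0$, at most $2\Delta^h$ vertices $y$ have $d(y)\le h$. Hence
\[
|X_2|\le2\Delta^{2j/J}\le2\cdot2^{j/(32q)}\le2w .
\]
As $Y$ is sparse,
\[
|X_3|\le4K(j+1)\ell\le16K\ell q\,w=2^{10}q^2\ell^2\lambda\,w\le2^{18}\Delta^5w .
\]
Both bounds are at most $w^2/(48\Delta^2)$.
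\end{proof}

Consider the traces defined by $W=W_j$. Let $x_0\dots x_t$ be a trace from $z$ with $t\le\ell$. If its head is a slot $z^*$, put $x_{t+1}=m(z^*)$. The vertices $x_0,x_1,\dots$ lie in this order on a Kempe chain, so they are distinct. Call the trace \emph{tangled} if $x_i\in Z_z$ for some $i\ge2$.

\begin{subclaim}\label{sub:tangled}
For each $z\in W_j$, at most $\Delta/q$ traces from $z$ are tangled.
\end{subclaim}

\begin{proof}
In (I), no trace is tangled. Indeed, the last edge of $R_z$, if there is one, is not $f(z)$. So the last $K$ edges of $R_z$ (or all of them), followed by $x_0x_1\dots$, form a non-backtracking walk with at most $K+\ell+1$ edges. This is less than the girth, so the walk is a path.

In (II), we show that two different traces from $z=(x,a)$ cannot have the same vertex $x_i$, for any $2\le i\le\ell+1$. Suppose that they do. If $i$ is odd, then $x_{i-1}x_i$ has color $a$ in both, so they also have the same vertex $x_{i-1}$. We may therefore assume that $i$ is even, and so $i\le\ell$. The two traces now give two paths from $x_1=m(z)$ to $x_i$, each with at most $\ell-1$ edges, whose first edges have different colors. Their union contains a cycle of length at most $2\ell-2$, contrary to the assumption on the girth.

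Hence at most $\ell|Z_z|$ traces from $z$ are tangled. Since $|Z_z|\le4K^2+K+1$, the subclaim follows from \eqref{eq:large}.
\end{proof}

Call a trace \emph{usable} if it has at most $\ell$ edges, avoids $X$, and is neither blocked nor tangled. By Lemma~\ref{lem:count}(iv) and Subclaim~\ref{sub:X}, at most $|W_j|/4\le\Delta|W_j|/q$ traces meet $X$. By Lemma~\ref{lem:count}(i), (iii) and Subclaim~\ref{sub:tangled}, the number of usable traces is at least
\begin{equation}\label{eq:usable}
\Bigl(\sigma-\frac{\Delta}{\ell}-\frac{\Delta}{q}-\frac{\Delta}{q}\Bigr)|W_j|=\frac{\Delta}{q}\,|W_j| .
\end{equation}

\begin{subclaim}\label{sub:extend}
If $P$ is a usable trace from $z$, then $R_z$ followed by $P$ is a direct cascade from $z_0$ that avoids $Y$.
\end{subclaim}

\begin{proof}
The walk in question has at most $(j+1)\ell$ edges. By \eqref{eq:mate}, and since $P$ is not tangled, no vertex of $P$ after the first lies in $Z_z$.

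Suppose that $j<J$. Then the walk has at most $K$ edges and $Z_z$ contains all of $R_z$, so the walk is a path. It avoids $Y$: in (I) because $Y$ is far from $v$, and in (II) because $Y_0\subseteq Z_z$. In particular it avoids $u$. So every vertex $y$ after its first has $d(y)\ge1$, and the path is direct.

Suppose that $j\ge J$. Then $R_z$ consists of a path $R_{z'}$ with $z'\in W_{j-J}$, followed by at most $J$ links. Thus $V(R_z)\subseteq X_1\cup Z_z$, and again the walk is a path. It avoids $Y$ since $P$ avoids $X_3$. It is direct since $P$ avoids $X_2$ and $(j+1)/J=(j+1)\ell/K$.
\end{proof}

By Subclaim~\ref{sub:extend}, a free usable trace would give the required cascade. So all usable traces are open. By \eqref{eq:usable} and Lemma~\ref{lem:count}(ii), their heads include at least $|W_j|/q$ slots outside $W_j$. Add these slots to $W_j$ to obtain $W_{j+1}$, so that \eqref{eq:grow} holds.

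For each new slot $z^*$, choose a usable trace $P$ with head $z^*$, say from $z$, and let $R_{z^*}$ be $R_z$ followed by $P$. We have $Z_{z^*}\subseteq Z_z\cup V(P)$. The vertex $m(z^*)$ is not on $P$, and it is not in $Z_z$ because $P$ is not tangled. So \eqref{eq:mate} holds for $z^*$. This completes the construction and proves the claim.
\end{proof}

\begin{claim}\label{claim:unique}
Every $L$-coloring $\psi$ of $H$ has a direct repair. If $\chi$ and $\chi'$ are the outcomes of two direct repairs of $\psi$, then $\chi\approx\chi'$.
\end{claim}

\begin{proof}
Let $R_1$ and $R_2$ be direct paths starting at $u$, possibly with one vertex each. We first show that $\psi$ has a direct repair at $v$ that avoids $Y=V(R_1)\cup V(R_2)$. Note that $u\in Y$ and $v\notin Y$. A direct path has at most $Kh+1$ vertices $y$ with $d(y)\le h$, so $Y$ is sparse. More than $\sigma$ colors of $L(e)$ are missing at $u$.

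In (I), let $\alpha$ be any of these colors. Suppose that a path of $H$ with at most $K$ edges joins $v$ to a vertex $y\in Y$. Then $d(y)\le K$, so $y$ is reached within the first $K^2$ edges of $R_1$ or $R_2$. Hence $e$ lies on a cycle of length at most $K^2+K+1<2K^2$, a contradiction. So $Y$ is far from $v$.

In (II), at most $4K$ edges join $v$ to $Y$, and $4K<\sigma$ by \eqref{eq:large}. So we can choose $\alpha\in L(e)$ missing at $u$ such that none of these edges has color $\alpha$.

In both settings, either $\alpha$ is missing at $v$ and gives a trivial repair, or Claim~\ref{claim:cascade} gives the repair that we want. In particular, direct repairs exist at both ends of $e$.

Given two direct repairs at $u$, we have just found a repair at $v$ that is disjoint from both. By Lemma~\ref{lem:glue}, the two outcomes are related by $\approx$. The same holds for two direct repairs at $v$. Finally, some direct repair at $u$ is disjoint from some direct repair at $v$, and one more use of Lemma~\ref{lem:glue} proves the claim.
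\end{proof}

\begin{claim}\label{claim:step}
Let $\psi$ and $\psi'$ be $L$-colorings of $H$ that differ by one short Kempe change. Then they have direct repairs whose outcomes differ by one short Kempe change.
\end{claim}

\begin{proof}
Let $M$ be the Kempe chain that is changed, and let $a$ and $b$ be its colors. It suffices to find a pair $(\alpha,R)$ that is a direct repair of both $\psi$ and $\psi'$, where $R$ uses no edge of $M$. The two outcomes then differ exactly on $M$, and $(*)$ applies.

In (I), the set $V(M)$ is far from $u$ or far from $v$, as otherwise $e$ would lie on a cycle of length at most $2K+2\ell+2<2K^2$. Say that it is far from $v$. By the girth, so is the sparse set $Y=V(M)\cup\{u\}$. At most $\Delta-1$ colors are present at $u$ under $\psi$, and $\psi'$ brings at most one new color to $u$. So some $\alpha\in L(e)$ is missing at $u$ in both colorings. Claim~\ref{claim:cascade}, or the trivial repair, gives a direct repair $(\alpha,R)$ of $\psi$ that avoids $Y$. As $\psi$ and $\psi'$ agree on all edges that meet $R$, it is also a repair of $\psi'$.

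In (II), choose $\alpha\in L(e)\setminus\{a,b\}$ missing at $u$. If $\alpha$ is missing at $v$, take the trivial repair. Otherwise, obtain $H'$ from $H$ by deleting the edges colored $a$ or $b$, and remove $a$ and $b$ from all lists. The lists still have size at least $\Delta+\sigma$, and $m(v,\alpha)\ne u$ since $G$ is simple. Apply Claim~\ref{claim:cascade} with $Y=\{u\}$. The resulting cascade involves neither $a$ nor $b$, so it is a complete cascade in $H$ for both $\psi$ and $\psi'$.
\end{proof}

Now let $\chi$ and $\chi'$ be $L$-colorings of $G$. By induction, their restrictions to $H$ are joined by a sequence $\psi_0,\dots,\psi_n$ of short $L$-valid changes. By Claims~\ref{claim:unique} and~\ref{claim:step}, the outcomes of all direct repairs of $\psi_0,\dots,\psi_n$ are related by $\approx$. But $\chi$ is the outcome of a trivial repair of $\psi_0$, and $\chi'$ is the outcome of a trivial repair of $\psi_n$. Hence $\chi\approx\chi'$.
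\end{proof}

\section{The proof of Theorem~\ref{thm:multi}}\label{sec:multi}

Parallel edges allow all traces from a slot to return to the same place. The construction exploits this. It contains a part that can be recolored in many ways, none of which frees any of the remaining edges.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\Delta=41s$. A \emph{gadget} has vertices $v_1,\dots,v_5$ and the following \emph{inner} edges:
\begin{itemize}
\item $15s$ parallel edges $v_iv_{i+1}$ for each $1\le i\le4$;
\item $11s$ parallel edges $v_1v_4$ and $11s$ parallel edges $v_2v_5$.
\end{itemize}
It also has sets $O_1$, $O_3$ and $O_5$ of \emph{outer} edges, leaving $v_1$, $v_3$ and $v_5$, of sizes $15s$, $11s$ and $15s$. Number these $\Delta$ outer edges by $\mathbb{Z}_\Delta$.

Take $\Delta$ gadgets and $\Delta$ new vertices, called \emph{hubs}, both indexed by $\mathbb{Z}_\Delta$. Let the outer edge $j$ of gadget $i$ end at hub $i+j$. The resulting multigraph is $\Delta$-regular and bipartite, and no two outer edges are parallel.

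In the same way in each gadget, choose sets $S_i\subseteq O_i$ of size $s$ for $i\in\{1,3,5\}$. An outer edge has
\begin{itemize}
\item type $A$ if it is in $O_1\setminus S_1$ or $O_5\setminus S_5$, and type $B$ if it is in $O_3\setminus S_3$;
\item type $P$ if it is in $S_1$ or $S_5$, and type $Q$ if it is in $S_3$.
\end{itemize}
Each hub meets $28s$, $10s$, $2s$ and $s$ edges of types $A$, $B$, $P$ and $Q$, respectively.

We put arrows between adjacent outer edges as follows. Between different types, the arrows are $A\to B$, $B\to P$, $P\to A$, $Q\to A$ and $Q\to B$. Whenever a vertex meets $2p>0$ edges of type $A$, we put on them a tournament with all out-degrees at least $p-1$, and we do the same for type $B$. No pair of edges receives arrows in both directions.

The outer edges themselves serve as \emph{outer colors}. Each gadget also has its own disjoint sets $D$, $C$ and $C'$ of \emph{inner colors}, with $|D|=30s$ and $|C|=|C'|=11s$. The inner edges have the following lists, each of size at least $42s$:
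\[
\begin{array}{ll@{\qquad}ll}
v_1v_2: & D\cup O_1, & v_4v_5: & D\cup O_5,\\
v_3v_4: & D\cup C\cup S_3, & v_2v_3: & D\cup C'\cup S_3,\\
v_1v_4: & D\cup C\cup S_1, & v_2v_5: & D\cup C'\cup S_5.
\end{array}
\]
The list of an outer edge $f$ consists of $f$ and all $g$ with $f\to g$. In addition, it contains $C$ if $f\in O_1\setminus S_1$, it contains $C'$ if $f\in O_5\setminus S_5$, and it contains $D$ if $f\in O_3\setminus S_3$. The sizes of these lists are at least
\[
\begin{array}{ll}
A: & 1+(7s-1)+(14s-1)+10s+11s=42s-1,\\
B: & 1+2(5s-1)+2s+30s=42s-1,\\
P: & 1+14s+28s,\\
Q: & 1+10s+10s+28s.
\end{array}
\]
So every list has size at least $42s-1$.

Let $\mathcal F$ be the set of $L$-colorings in which every outer edge $f$ has color $f$ and, in every gadget,
\begin{itemize}
\item the edges $v_1v_4$ use the colors of $C$, and the edges $v_2v_5$ use those of $C'$;
\item the edges $v_1v_2$ use one half of $D$, and the edges $v_3v_4$ use the same half;
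\item the edges $v_2v_3$ use the other half of $D$, as do the edges $v_4v_5$.
\end{itemize}
Clearly $\mathcal F\ne\emptyset$. There is also an $L$-coloring outside $\mathcal F$: take a member of $\mathcal F$ and shift the colors along a directed triangle of types $A\to B\to P\to A$ at a hub. So the next claim completes the proof.

\begin{claim}
An $L$-valid Kempe change takes a member of $\mathcal F$ to a member of $\mathcal F$.
\end{claim}

\begin{proof}
Let $a$ and $b$ be the two colors. Up to the symmetry $v_i\leftrightarrow v_{6-i}$, there are five cases.

\emph{Case 1: both colors are outer.} If the edges $a$ and $b$ are adjacent, then they form the chain, and one of their lists lacks the other color. If they are not adjacent, then neither list contains the other color. No change is valid.

\emph{Case 2: $a$ is inner and $b$ is outer.} A chain that does not contain the edge $b$ is a single inner edge not adjacent to $b$, and its list lacks $b$. The chain that contains the edge $b$ can only be changed if $a\in L(b)$. Then $b$ has type $A$ or $B$, and $a$ is present at the end of $b$ in its gadget, on an edge $v_1v_4$, $v_2v_5$, $v_2v_3$ or $v_3v_4$. The list of that edge lacks $b$. No change is valid.

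\emph{Case 3: the colors are inner colors of different gadgets, or $a\in C$ and $b\in C'$.} No list contains both colors, so no change is valid.

\emph{Case 4: $a\in D$ and $b\in C$, in the same gadget.} Suppose that $a$ is used on $v_1v_2$ and $v_3v_4$. The only chain is then a path $v_2v_1v_4v_3$, and the list of its edge $v_1v_2$ lacks $b$. Otherwise, each chain contains an edge $v_2v_3$ or $v_4v_5$, whose list lacks $b$. No change is valid.

\emph{Case 5: both colors lie in the same set $C$, or in the same set $D$.} If they lie in $C$ or in the same half of $D$, then every chain is a pair of parallel edges. If they lie in different halves of $D$, then the only chain is a path $v_1v_2v_3v_4v_5$. In either event the result of the change is in $\mathcal F$.
\end{proof}

Thus no member of $\mathcal F$ is $L$-equivalent to an $L$-coloring outside $\mathcal F$.
\end{proof}

\end{document}
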